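\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the Smoluchowski--Kramers approximation\\
for stochastic wave equations in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Salins proved that a planar system of stochastic wave equations with a constant magnetic field and positive friction converges, as the mass vanishes, to the corresponding first order system in $L^p(\Omega;C([0,T];L^2))$. We give a short proof. It rests on an identity for the roots of a quadratic and on one elementary lemma about exponential kernels. The same argument treats the drift, additive noise and multiplicative noise, the last now in every space dimension. It also gives the two vanishing-friction limits.
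\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $D\subset\R^d$ be a bounded regular domain. Identify $\R^2$ with $\C$, and let $H=L^2(D;\R^2)=L^2(D;\C)$, with norm $|\cdot|$. The magnetic force $(0,0,1)\times v$ becomes $iv$. The system of \cite{CS}, with mass $\mu$ and friction $\e$, then reads
\begin{equation}\label{spde}
\mu\,\partial_t^2u+\gamma\,\partial_tu=\Delta u+B(u,t)+\sigma(u,t)\,\partial_tW,
\qquad \gamma=\e-i .
\end{equation}
We impose Dirichlet boundary conditions and initial data $u(0)=x\in H$, $\partial_tu(0)=y\in H^{-1}$. The second datum is dropped when $\mu=0$. The process $W$ is a cylindrical Wiener process on a real separable Hilbert space $U$.

Let $(\varphi_k)$ be an orthonormal basis of real Dirichlet eigenfunctions, with $-\Delta\varphi_k=\alpha_k\varphi_k$ and $0<\alpha_1\le\alpha_2\le\cdots$. We write $f=\sum_kf_k\varphi_k$ and call $f_k\in\C$ the $k$th mode of $f$. The norm of $H^\theta$ is given by $|f|_\theta^2=\sum_k\alpha_k^\theta|f_k|^2$.

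We treat drift and noise as a single integrand. For a pair $\Phi=(f,S)$, where $f\in H^\theta$ and $S:U\to H^\theta$ is a real-linear Hilbert--Schmidt operator, put
\[
\Phi\,dY=f\,dt+S\,dW,\qquad
\|\Phi\|_\theta^2=|f|_\theta^2+\|S\|_{\mathrm{HS}(U,H^\theta)}^2=\sum_k\alpha_k^\theta\|\Phi_k\|^2 ,
\]
where $\Phi_k\in\C\times\mathrm{HS}(U,\C)$ is the $k$th mode. Fix $T>0$. Our only assumption is that $F=(B,\sigma)$ is measurable and that, for some $s\in[0,1)$ and $\kappa<\infty$,
\begin{equation}\label{A}
\|F(u,t)-F(v,t)\|_{-s}\le\kappa|u-v|,\qquad \|F(0,t)\|_{-s}\le\kappa
\qquad(u,v\in H,\ t\le T).\tag{A}
\end{equation}

For a process $u$, let $F(u)$ denote the process $F(u(t),t)$. A \emph{mild solution} of \eqref{spde} is an adapted continuous $H$-valued process, with $\E\sup_{t\le T}|u(t)|^p<\infty$ for all $p\ge1$, that satisfies Duhamel's formula mode by mode:
\begin{equation}\label{mild}
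u=h+K*F(u),\qquad (K*\Phi)_k(t)=\int_0^tK_k(t-r)\,\Phi_k(r)\,dY(r).
\end{equation}
For $\mu>0$, the functions $h_k$ and $K_k$ are the solutions of
\begin{equation}\label{ode}
\mu w''+\gamma w'+\alpha_kw=0
\end{equation}
with $(w(0),w'(0))=(x_k,y_k)$ and $(0,1/\mu)$, respectively. For $\mu=0$ they are $h_k(t)=x_ke^{-\alpha_kt/\gamma}$ and $K_k(t)=\gamma^{-1}e^{-\alpha_kt/\gamma}$. Equation \eqref{mild} is the position component of the semigroup formulation in \cite{CS}.

\begin{theorem}\label{main}
Assume \eqref{A} and fix $\e>0$. For each $\mu\ge0$, equation \eqref{spde} has a unique mild solution $u^\mu$, and for every $p\ge1$,
\[
\lim_{\mu\to0}\E\sup_{t\le T}|u^\mu(t)-u^0(t)|^p=0 .
\]
\end{theorem}

\subsection{Previous results}

Cerrai and Salins \cite[Theorems 4.1 and 5.5]{CS} proved this limit for additive noise in any dimension, and for multiplicative noise when $d=1$. Section~\ref{cases} checks that both cases satisfy \eqref{A}; it also makes explicit a condition that \cite{CS} uses implicitly. Their proof first establishes energy, interpolation and singularly weighted integral estimates for both components of the wave group. It then applies stochastic factorization \cite{DKZ} to that group. This splits the error into three terms, one of which contains the velocity, whose size blows up as $\mu\to0$. The drift and the two kinds of noise each need their own convergence argument. I know of no simpler proof of this theorem in the literature.

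Without a magnetic field, Cerrai and Freidlin \cite{CF1,CF2} proved convergence in probability by tightness. Salins \cite{S} proved $L^p$ convergence for multiplicative noise in every dimension, with separate estimates for overdamped and underdamped modes. Br\'ehier and Lei \cite{BL} obtained rates for additive noise, with the supremum in time outside the expectation.

Fukuizumi, Hoshino and Inui \cite{FHI} studied complex damping for a renormalized equation with additive white noise on the two-dimensional torus. They use the two-exponential formula \eqref{two} below, and the fact that one root converges while the other escapes to infinity. Their root estimates \cite[Section 3]{FHI} contain Lemma~\ref{roots} in substance.

\subsection{What is new}

The main contribution is the proof in Sections~\ref{lemmas} and~\ref{proof}. The magnetic field keeps the two characteristic roots of \eqref{ode} apart, so $K$ is a difference of two exponential kernels. We show that each of these \emph{separately} satisfies a maximal inequality that is uniform in $\mu$. Convergence then needs to be checked on only one mode.

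The proof needs no estimate of the stochastic velocity, no factorization, no H\"older regularity or tightness, and no distinction between drift, additive noise and multiplicative noise. Its only probabilistic estimate is the Burkholder--Davis--Gundy inequality \cite[Chapter 4]{DZ}. Combined with Cauchy--Schwarz for the $dt$ part, this states that for predictable $\Phi$ and $p\ge2$,
\begin{equation}\label{bdg}
\E\sup_{t\le T}\Big|\int_0^t\Phi\,dY\Big|^p\le C_{p,T}\,\E\Big(\int_0^T\|\Phi(r)\|_0^2\,dr\Big)^{p/2}.
\end{equation}

The theorem is also more general than that of \cite{CS}. It covers multiplicative noise for $d\ge2$, which was left untreated there, and the covariance need not commute with $\Delta$. Section~\ref{friction} derives the vanishing-friction limits of \cite{CS} by the same argument. The method uses $\im\gamma\ne0$, so it does not reprove the results without a magnetic field.

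\section{Two lemmas}\label{lemmas}

\subsection{The characteristic roots}

For $\alpha>0$ and $\mu,\e\ge0$, the number $4\mu\alpha-\gamma^2=4\mu\alpha+(1+i\e)^2$ never lies in $(-\infty,0]$. With the principal square root,
\[
\delta=-i\sqrt{4\mu\alpha-\gamma^2}
\]
is therefore nonzero and continuous in $(\mu,\e)$. It satisfies $\delta^2=\gamma^2-4\mu\alpha$, and $\delta=\gamma$ when $\mu=0$. For $\mu>0$, the roots of $\mu z^2-\gamma z+\alpha=0$ are
\begin{equation}\label{ab}
a=\frac{\gamma-\delta}{2\mu}=\frac{2\alpha}{\gamma+\delta},\qquad b=\frac{\gamma+\delta}{2\mu}.
\end{equation}
We add a subscript $k$ when $\alpha=\alpha_k$. Checking the initial values in \eqref{ode} gives
\begin{equation}\label{two}
K_k(t)=\frac{e^{-a_kt}-e^{-b_kt}}{\delta_k},\qquad
h_k(t)=x_ke^{-a_kt}+\mu(y_k+a_kx_k)K_k(t).
\end{equation}

\begin{lemma}\label{roots}
Let $\e>0$. There is a constant $C_\e$ such that, for all $\mu,\alpha>0$ and $z\in\{a,b\}$,
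\[
|\delta|^2\ge2\e\qquad\text{and}\qquad \alpha\le C_\e|\delta|^2\re z .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\im\delta^2=-2\e$. Taking real parts in $\gamma=\mu z+\alpha/z$ and multiplying by $\alpha$ gives
\begin{equation}\label{id}
\e\alpha=\big(\mu\alpha+|\alpha/z|^2\big)\re z .
\end{equation}
In particular $\re z>0$. Since $4\mu\alpha=\gamma^2-\delta^2$ and $2\alpha/z=\gamma\pm\delta$, the bracket is at most $|\gamma|^2+|\delta|^2\le\big(1+|\gamma|^2/(2\e)\big)|\delta|^2$.
\end{proof}

\subsection{Exponential kernels}

By H\"older's inequality, it suffices to prove Theorem~\ref{main} for large $p$. We take $p$ so large that
\[
\eta:=\frac{1-s}{2}-\frac1p>0 .
\]
In particular $p>2$. Let $\X$ be the Banach space of adapted continuous $H$-valued processes, and $\Lc$ that of predictable integrands, with norms
\[
\|u\|_\X^p=\E\sup_{t\le T}|u(t)|^p,\qquad \|\Phi\|_\Lc^p=\int_0^T\E\|\Phi(r)\|_{-s}^p\,dr .
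\]
Call a pair of complex sequences $m=(m_k)$, $z=(z_k)$ \emph{$L$-admissible} if
\begin{equation}\label{adm}
\re z_k\ge0\qquad\text{and}\qquad |m_k|^2\alpha_k^s\le L(1+\re z_k)^s\qquad\text{for all }k .
\end{equation}
For such a pair, define
\[
I[m,z]\Phi\,(t)=\sum_k\varphi_k\,m_k\int_0^te^{-z_k(t-r)}\Phi_k(r)\,dY(r).
\]

\begin{lemma}\label{exp}
Let $\Phi\in\Lc$, and let all pairs below be $L$-admissible.
\begin{enumerate}
\item[\rm(i)] The series converges in $\X$. With $C=C(p,s,T,L)$, for all $\tau\le T$,
\[
\E\sup_{t\le\tau}|I[m,z]\Phi\,(t)|^p\le C\int_0^\tau\E\|\Phi(r)\|_{-s}^p\,dr .
\]
\item[\rm(ii)] If $(m_k^n,z_k^n)\to(m_k,z_k)$ for each $k$, then $I[m^n,z^n]\Phi\to I[m,z]\Phi$ in $\X$.
\item[\rm(iii)] If $\re z_k^n\to\infty$ for each $k$, then $I[m^n,z^n]\Phi\to0$ in $\X$.
\end{enumerate}
\end{lemma}

Maximal inequalities of type (i) are classical \cite{DKZ}. We prove this one by cutting time into intervals whose length is the relaxation time. This is a standard device for Ornstein--Uhlenbeck processes; see \cite[Section 4]{CW} for related bounds.

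\begin{proof}
(i) Write $I=I[m,z]$, and let $M$ and $Z$ be the diagonal operators with entries $m_k$ and $z_k$. Suppose first that $\Phi$ has finitely many nonzero modes, and that they all satisfy $\rho\le1+\re z_k\le2\rho$ for some $\rho\ge1$. Put $t_j=j/\rho$ for $0\le j\le\lceil\rho T\rceil$, so that $t_j\le T+1$. For $t\in J_j=[t_{j-1},t_j]\cap[0,T]$,
\[
I\Phi(t)=e^{(t_j-t)Z}\int_0^te^{-(t_j-r)Z}M\Phi(r)\,dY(r).
\]
On these modes the factor in front has norm at most $e^2$. The integrand does not depend on $t$, and \eqref{adm} gives
\[
\|e^{-(t_j-r)Z}M\Phi(r)\|_0^2\le e^{2(T+1)}L(2\rho)^s\,e^{-2\rho(t_j-r)}\|\Phi(r)\|_{-s}^2\qquad(r\le t_j\wedge T).
\]
Apply \eqref{bdg}, and then H\"older's inequality for the measure $e^{-2\rho(t_j-r)}dr$, whose mass is at most $1/\rho$. We obtain
\[
\E\sup_{t\in J_j}|I\Phi(t)|^p\le C\rho^{sp/2}\rho^{1-p/2}\int_0^{t_j\wedge T}e^{-2\rho(t_j-r)}\,\E\|\Phi(r)\|_{-s}^p\,dr .
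\]
For every $r$ we have $\sum_{j:\,t_j\ge r}e^{-2\rho(t_j-r)}\le(1-e^{-2})^{-1}$. Summing over $j$ therefore gives
\begin{equation}\label{block}
\|I\Phi\|_\X\le C\rho^{-\eta}\|\Phi\|_\Lc .
\end{equation}

For any $\Phi$ with finitely many modes, group the modes according to $2^l\le1+\re z_k<2^{l+1}$, $l\ge0$. Since $\sum_l2^{-l\eta}<\infty$, \eqref{block} gives $\|I\Phi\|_\X\le C\|\Phi\|_\Lc$. The truncations of a general $\Phi$ converge to it in $\Lc$, by dominated convergence. Hence the series converges in $\X$ and obeys the same bound. Replacing $\Phi$ by $\Phi\mathbf 1_{[0,\tau]}$ proves (i).

(ii), (iii) By (i), density and linearity, we may assume that $\Phi$ has a single nonzero mode $k$. Then (iii) follows from \eqref{block} with $\rho=1+\re z_k^n$. For (ii), put $N(t)=\int_0^t\Phi_k\,dY$ and integrate by parts:
\[
\int_0^te^{-\zeta(t-r)}\,dN(r)=N(t)-\int_0^t\zeta e^{-\zeta(t-r)}N(r)\,dr .
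\]
Since $\E\sup_{t\le T}|N(t)|^p<\infty$, the right side is a continuous function of $\zeta\in\C$ with values in $L^p(\Omega;C([0,T];\C))$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We write $K^\mu$ and $h^\mu$ to show the dependence on the mass. Constants do not depend on $\mu$.

\medskip\noindent\emph{Step 1: the convolution.}
By \eqref{two}, with operations on sequences taken termwise,
\[
K^\mu*\Phi=I[1/\delta,a]\Phi-I[1/\delta,b]\Phi\quad(\mu>0),\qquad K^0*\Phi=I[1/\gamma,\alpha/\gamma]\Phi .
\]
These three pairs are $L$-admissible with $L$ independent of $\mu$. For the last one, use $\re(\alpha_k/\gamma)=\e\alpha_k/|\gamma|^2$. For the first two, Lemma~\ref{roots} gives
\[
|\delta_k|^{-2}\alpha_k^s=|\delta_k|^{-2(1-s)}\big(\alpha_k/|\delta_k|^2\big)^s\le(2\e)^{s-1}(C_\e\re z_k)^s,\qquad z_k\in\{a_k,b_k\}.
\]
As $\mu\to0$ we have $\delta_k\to\gamma$. By \eqref{ab}, $a_k\to\alpha_k/\gamma$ and $\mu\re b_k\to\e$, so $\re b_k\to\infty$. Lemma~\ref{exp} now gives, for every $\Phi\in\Lc$,
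\begin{gather}
\E\sup_{t\le\tau}|K^\mu*\Phi\,(t)|^p\le C\int_0^\tau\E\|\Phi(r)\|_{-s}^p\,dr\qquad(\mu\ge0,\ \tau\le T),\label{unif}\\
K^\mu*\Phi\to K^0*\Phi\quad\text{in }\X\text{ as }\mu\to0.\label{conv}
\end{gather}

\medskip\noindent\emph{Step 2: the initial data.}
Solutions of \eqref{ode} satisfy $(\alpha_k|w|^2+\mu|w'|^2)'=-2\e|w'|^2\le0$. Hence, for all $\mu\ge0$,
\begin{equation}\label{energy}
|h_k^\mu(t)|^2+\mu\alpha_k^{-1}|(h_k^\mu)'(t)|^2\le|x_k|^2+\mu\alpha_k^{-1}|y_k|^2 .
\end{equation}
The right side is summable in $k$, so $h^\mu\in C([0,T];H)$. By \eqref{two} and the bound $|K_k^\mu|\le2/|\delta_k|$, each $h_k^\mu$ tends to $h_k^0$ uniformly on $[0,T]$. Dominated convergence in $k$ gives $h^\mu\to h^0$ in $C([0,T];H)$.

\medskip\noindent\emph{Step 3: the nonlinear equation.}
Put $d_\tau(u,v)=\E\sup_{t\le\tau}|u(t)-v(t)|^p$. By \eqref{A} and \eqref{unif}, the map $\Psi^\mu u=h^\mu+K^\mu*F(u)$ sends $\X$ into itself, and
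\begin{equation}\label{lip}
d_\tau(\Psi^\mu u,\Psi^\mu v)\le C\int_0^\tau d_r(u,v)\,dr .
\end{equation}
Its $n$th iterate has Lipschitz constant at most $((CT)^n/n!)^{1/p}$. It therefore has a unique fixed point $u^\mu$, which by uniqueness is the same for all large $p$. Finally,
\[
u^\mu-u^0=(\Psi^\mu u^\mu-\Psi^\mu u^0)+R^\mu,\qquad R^\mu=h^\mu-h^0+(K^\mu-K^0)*F(u^0).
\]
By Step 2 and \eqref{conv}, $\|R^\mu\|_\X\to0$. By \eqref{lip} and Gr\"onwall's lemma, $\|u^\mu-u^0\|_\X\le C\|R^\mu\|_\X\to0$. \qed

\section{The cases covered by (A)}\label{cases}

In \cite{CS}, the drift $B$ is Lipschitz from $H$ to $H$ and bounded at $0$, uniformly in $t\le T$. It thus satisfies its part of \eqref{A} for every $s\ge0$. The noise coefficient is $\sigma(u,t)=G(u,t)Q$, and $U=H$ with its real inner product. Here $Qe_j=\lambda_je_j$ with $\lambda_j\ge0$, where $(e_j)$ is the real basis $\varphi_1,i\varphi_1,\varphi_2,i\varphi_2,\dots$. Writing $-\Delta e_j=\nu_je_j$, we have
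\begin{equation}\label{hs}
\|\Gamma Q\|_{\mathrm{HS}(H,H^{-s})}^2=\sum_{j,l}\lambda_j^2\,\nu_l^{-s}\langle\Gamma e_j,e_l\rangle^2 .
\end{equation}
To verify \eqref{A}, we apply this to $\Gamma=G(u,t)-G(v,t)$ and to $\Gamma=G(0,t)$.

\medskip\noindent\textbf{Additive noise, any $d$} \cite[Theorem 4.1]{CS}.
Here $G$ is the identity, and the hypothesis is that $\sum_j\lambda_j^2\nu_j^{-s}<\infty$ for some $s<1$. We may increase $s$ so that $s\ge0$, and then this is exactly \eqref{A}.

\medskip\noindent\textbf{Multiplicative noise, $d=1$} \cite[Theorem 5.5]{CS}.
Here $(\lambda_j)$ is bounded, $\nu_l\asymp l^2$, and, uniformly in $l$ and $t\le T$,
\begin{equation}\label{adj}
|(G(u,t)-G(v,t))^*e_l|\le C|u-v|,\qquad |G(0,t)^*e_l|\le C .
\end{equation}
By Parseval's identity, \eqref{hs} is at most $C\sum_l\nu_l^{-s}|\Gamma^*e_l|^2$. So \eqref{A} holds for every $s\in(1/2,1)$. The model case is multiplication by a $2\times2$ matrix $g(u(\xi),\xi,t)$ that is uniformly Lipschitz and of linear growth in its first argument. There \eqref{adj} holds because $G^*$ is multiplication by $g^{\mathsf T}$ and $\sup_l|e_l|_{L^\infty}<\infty$.

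\begin{remark}
For an abstract $G$, Hypothesis 2 of \cite{CS} states bounds only for $G$ as an operator from $L^\infty$ to $H$. The proof of \cite[Lemma 5.1]{CS} uses the adjoint bounds \eqref{adj}, and some such condition has to be part of the hypothesis. Indeed, take $Q$ to be the identity and $Gv=(\int_D\psi\re v)\,e_1$, with $\psi\in L^1\setminus L^2$ real. This constant $G$ is bounded from $L^\infty$ to $H$. But the noise driving the first mode has variance $t\sum_k(\int_D\psi\varphi_k)^2=\infty$, so the equations are not even defined. We therefore read the hypothesis as it is used in \cite{CS}.
\end{remark}

\noindent\textbf{Multiplicative noise, $d\ge2$.}
Let $G$ be multiplication by $g$ as above. We adopt the conditions that \cite{S} uses without a magnetic field: $\sup_l|e_l|_{L^\infty}<\infty$, $\nu_l\asymp l^{2/d}$, and $\sum_j\lambda_j^q<\infty$ for some $q>2$ with $q(d-2)<2d$. If $\Gamma$ is multiplication by a matrix function in $L^2$, Parseval's identity bounds every row sum and column sum of $\langle\Gamma e_j,e_l\rangle^2$ by $C|\Gamma|_{L^2}^2$. Young's inequality gives $\lambda_j^2\nu_l^{-s}\le\lambda_j^q+\nu_l^{-sq/(q-2)}$, so \eqref{hs} is at most
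\[
C|\Gamma|_{L^2}^2\Big(\sum_j\lambda_j^q+\sum_l\nu_l^{-sq/(q-2)}\Big).
\]
Thus \eqref{A} holds in the nonempty range $d(q-2)/(2q)<s<1$.

\section{Removing the friction}\label{friction}

The paper \cite{CS} also proves two limits as $\e\to0$ with $\mu$ fixed. They follow from the same argument. Write $u^{\mu,\e}$ for the mild solution.

\begin{theorem}\label{second}
Assume \eqref{A} and let $p\ge1$. In each case below there is a unique mild solution for $\e=0$, and the stated convergence holds as $\e\to0$.
\begin{enumerate}
\item[\rm(a)] If $\mu=0$ and $s=0$, then $u^{0,\e}\to u^{0,0}$ in $L^p(\Omega;C([0,T];H))$.
\item[\rm(b)] If $\mu>0$, then $(u^{\mu,\e},\partial_tu^{\mu,\e})\to(u^{\mu,0},\partial_tu^{\mu,0})$ in $L^p(\Omega;C([0,T];H\times H^{-1}))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ large and $\e\in[0,1]$. By the explicit formulas, \eqref{energy} and dominated convergence, $h$ depends continuously on $\e$ in $C([0,T];H)$. If $\mu>0$, so does $h'$ in $C([0,T];H^{-1})$.

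(a) For $s=0$, the pair $(1/\gamma,\alpha/\gamma)$ is $1$-admissible, and it is termwise continuous in $\e$. Lemma~\ref{exp}(i) and (ii) give \eqref{unif} and \eqref{conv} with $\e$ as the parameter. Step 3 then applies unchanged.

(b) Let $z\in\{a,b\}$. Identity \eqref{id}, which also holds for $\e=0$, gives $\re z_k\ge0$. Moreover,
\[
|\delta_k|^2\ge\re(4\mu\alpha_k-\gamma^2)\ge4\mu\alpha_k,\qquad |z_k|\le\frac{|\gamma|+|\delta_k|}{2\mu}\le C_\mu|\delta_k| .
\]
Hence $m_k=1/\delta_k$ and $m_k=z_k/(\delta_k\sqrt{\alpha_k})$ both satisfy $|m_k|^2\alpha_k^s\le C_\mu\alpha_1^{s-1}$. The corresponding pairs $(m,z)$ are therefore admissible uniformly in $\e$, and they are termwise continuous in $\e$.

With the first choice of $m$, we get $u^{\mu,\e}\to u^{\mu,0}$ in $\X$ as in (a). Consequently $F(u^{\mu,\e})\to F(u^{\mu,0})$ in $\Lc$. The velocity component of Duhamel's formula is $\partial_tu=h'+K'*F(u)$, and by \eqref{two},
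\[
(-\Delta)^{-1/2}(K'*\Phi)=I\big[b/(\delta\sqrt\alpha),b\big]\Phi-I\big[a/(\delta\sqrt\alpha),a\big]\Phi .
\]
Lemma~\ref{exp}(i) and (ii), with the second choice of $m$, give the convergence of the velocities.
\end{proof}

Theorems 6.4 and 6.5 of \cite{CS} assume $\sum_j\lambda_j^2<\infty$. Since $\|\Gamma Q\|_{\mathrm{HS}(H,H)}^2=\sum_j\lambda_j^2|\Gamma e_j|^2$, this gives \eqref{A} with $s=0$ in both settings of that paper: $G$ the identity, or $d=1$ and $G$ Lipschitz into the bounded operators from $L^\infty$ to $H$. Theorem~\ref{second} therefore contains both results. Part (b) shows in addition that the trace-class assumption is unnecessary when $\mu>0$.

\begin{thebibliography}{9}

\bibitem{BL}
C.-E. Br\'ehier and Z. Lei,
\emph{Strong and weak rates of convergence in the Smoluchowski--Kramers approximation for stochastic partial differential equations},
arXiv:2604.14752 (2026).

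\bibitem{CF1}
S. Cerrai and M. Freidlin,
\emph{On the Smoluchowski--Kramers approximation for a system with an infinite number of degrees of freedom},
Probab. Theory Related Fields 135 (2006), 363--394.

\bibitem{CF2}
S. Cerrai and M. Freidlin,
\emph{Smoluchowski--Kramers approximation for a general class of SPDEs},
J. Evol. Equ. 6 (2006), 657--689.

\bibitem{CS}
S. Cerrai and M. Salins,
\emph{On the Smoluchowski--Kramers approximation for a system with infinite degrees of freedom exposed to a magnetic field},
Stochastic Process. Appl. 127 (2017), 273--303.
Our numbering and comments refer to the September 2014 version, arXiv:1409.0803.

\bibitem{CW}
S. Cox and J. van Winden,
\emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter},
arXiv:2409.13615 (2024).

\bibitem{DKZ}
G. Da Prato, S. Kwapie\'n and J. Zabczyk,
\emph{Regularity of solutions of linear stochastic equations in Hilbert spaces},
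Stochastics 23 (1987), 1--23.

\bibitem{DZ}
G. Da Prato and J. Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions},
2nd ed., Cambridge University Press, 2014.

\bibitem{FHI}
R. Fukuizumi, M. Hoshino and T. Inui,
\emph{Non relativistic and ultra relativistic limits in 2d stochastic nonlinear damped Klein--Gordon equation},
arXiv:2108.12183 (2021).

\bibitem{S}
M. Salins,
\emph{Smoluchowski--Kramers approximation for the damped stochastic wave equation with multiplicative noise in any spatial dimension},
Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019), 86--122; arXiv:1801.10538.

\end{thebibliography}

\end{document}
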